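\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F_{8,2\times\frac12(1,1,1)}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

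\begin{document}

\title[K-stability of all genus $8$ Fano $3$-folds with two half-points]{Genus $8$ Fano $3$-folds with two $\frac12(1,1,1)$-points: the K-stable, K-polystable and K-semistable members}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the K-stability of every genus $8$ Fano $3$-fold with two singular points of type $\frac12(1,1,1)$. All of them are K-semistable. They are K-stable outside an explicit locus, whose members degenerate to a one-parameter family of K-polystable $3$-folds with a $\Gm$-action.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper solves the K-stability problem for a family of non-Gorenstein Fano $3$-folds, with no generality assumption. We work over $\CC$.

By a \emph{member of $\FF$} we mean a Fano $3$-fold $X$ with exactly two singular points $P_1,P_2$, both of type $\frac12(1,1,1)$, such that $\Pic(X)=\ZZ[-2K_X]$ and $h^0(X,-K_X)=10$. Then $(-K_X)^3=15$. This is the family of largest degree in Takagi's classification \cite{Tak}, where it plays the role that the $3$-folds $V_{22}$ play among smooth prime Fano $3$-folds.

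For each family of smooth Fano $3$-folds it is known whether the general member is K-polystable \cite{ACC}. Special members may behave differently. Among the $V_{22}$ there are K-polystable ones with a $\Gm$-action \cite{CS23,Fuj23}, and others which are not K-polystable \cite{Tia97}. In the singular case, one-nodal $V_{22}$ are studied in \cite{DK25,KLPZ26}, and weighted hypersurfaces and complete intersections in \cite{KOW23,CO24,Oka26}.

The closest earlier work is that of Malbon, Massarenti and Zucconi \cite{MMZ}. They construct the general member of $\FF$ from two twisted cubics on a quadric, and prove that the moduli space is rational and that its general member is K-stable. They obtain K-stability by openness, starting from members with a dihedral symmetry, so their argument does not identify the K-stable locus. We determine this locus, and show that it is not the whole family.

Let $\Gamma_1,\Gamma_2$ be disjoint smooth twisted cubics on a smooth quadric $Q\subset\PP^4$. Let $H_i$ be the span of $\Gamma_i$, and set $Q_i=Q\cap H_i$. We call the pair \emph{admissible} if $\Gamma_1\cup\Gamma_2$ has no $4$-secant line. We call an admissible pair \emph{special} if, possibly after exchanging the indices,
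\begin{itemize}
\item[-] $Q_2$ is a cone, so that $\Gamma_2$ passes through its vertex, and
\item[-] $H_2$ cuts on $\Gamma_1$ a divisor $3p$, where $p$ lies on the tangent line to $\Gamma_2$ at the vertex.
\end{itemize}
For instance, for $\lambda\in\CC^*$ the following pair is special:
\begin{equation}\tag{$*$}\label{eq:lambda}
\begin{gathered}
Q=\{\lambda z_0z_4+z_1z_3=z_2^2\},\\
\Gamma_1=\overline{\{[0:1:t:t^2:t^3]\}},\qquad
\Gamma_2=\overline{\{[1:t:t^2:t^3:0]\}}.
\end{gathered}
\end{equation}

\begin{mainthm}
The members of $\FF$, up to isomorphism, correspond bijectively to the unordered admissible pairs, up to $\Aut(Q)$. Let $X$ be any member, and let $X_\lambda$ be the member given by \eqref{eq:lambda}.
\begin{enumerate}[(i)]
\item $X$ is K-semistable.
\item $X$ is K-stable if and only if its pair is not special.
\item If its pair is special, then $X$ degenerates isotrivially to some $X_\lambda$, and $X$ is K-polystable if and only if $X\simeq X_\lambda$.
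\end{enumerate}
The $3$-folds $X_\lambda$ are pairwise non-isomorphic, and $\Aut(X_\lambda)=\Gm\rtimes\ZZ/2$.
\end{mainthm}

Consequently the whole family has a good moduli space, which is an open subset of the K-moduli space (Corollary~\ref{cor:moduli}). It is rational by \cite{MMZ}. We do not describe its boundary.

Here is an outline of the proof. For a divisorial valuation $v$ put $\beta(v)=A_X(v)-S_X(v)$. The variety $X$ is K-stable if and only if $\beta(v)>0$ for all $v$ \cite{Fuj19,Li17,BX19}. Away from finitely many curves we use anticanonical K3 surfaces, as in \cite{AZ23,MMZ}. This does not work at the singular points or along the curves of degree $\frac12$ through them.

There we use Takagi's Sarkisov link from $X$ to the quintic del Pezzo $3$-fold $B_5$. Asymptotically, one third of the pluri-anticanonical sections of $X$ come from $B_5$, and the K-semistability of $B_5$ bounds their contribution to $S_X(v)$. We restrict the other sections to the exceptional plane over a singular point, following the method of Abban and Zhuang \cite{AZ22}. Along degenerate flopping curves the resulting pair need not be log canonical. We then replace inversion of adjunction by the lifting of sections of a multiplier ideal. This proves $\beta(v)>0$ except in one configuration, which is exactly the special one. Zhuang's equivariant criterion \cite{Zhu21} completes the proof.

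\subsection*{Summary of the paper}
Section~\ref{Sec1} extends the construction of \cite{MMZ} to all members of the family. Section~\ref{Sec2} treats the points that can be handled by K3 surfaces. In Section~\ref{Sec3} we compare $X$ with $B_5$ and compute on the exceptional plane. Section~\ref{Sec4} deals with the singular points and the flopping curves. In Section~\ref{Sec5} we study the special members and prove the theorem.

\section{Admissible pairs of twisted cubics}\label{Sec1}

Let $(\Gamma_1,\Gamma_2)$ be admissible. Two twisted cubics on a quadric surface always meet, so $H_1\neq H_2$ and $C=Q_1\cap Q_2$ is a conic. The lines of $Q_i$ that are bisecant to $\Gamma_i$ form a pencil, and we call them the \emph{secant rulings}.

\begin{Lemma}\label{lem:conic}
If $C$ is singular, then $Q_1,Q_2$ are smooth and $C=R_1\cup R_2$, where the line $R_i$ meets $\Gamma_i$ twice and the other cubic once. In this case we set $o=R_1\cap R_2$.
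\end{Lemma}

\begin{proof}
For each $i$ some line in $C$ is bisecant to $\Gamma_i$. If $Q_i$ is a cone, every line in $C$ is. By admissibility no line is bisecant to both cubics.
\end{proof}

\begin{Construction}\label{con:T}
Let $W\to Q$ be the blow-up of $\Gamma_1\cup\Gamma_2$, with exceptional divisors $E_1,E_2$ and hyperplane class $H$. Let $F_i\sim H-E_i$ be the strict transform of $Q_i$. Then
\[
-K_W\sim H+F_1+F_2\sim(2H-E_1)+F_2,\qquad(-K_W)^3=14.
\]
The scheme $Z'=\Gamma_1\cap H_2\subset C$ is curvilinear of length three and is disjoint from $\Gamma_2$. Let $\widetilde T$ be obtained from the minimal resolution of $Q_2$ by blowing up the three, possibly infinitely near, points of $Z'$. Denote by $\varepsilon_1,\varepsilon_2,\varepsilon_3$ the total exceptional classes and by $r$ the class of a secant ruling, and put $r'=H-r$.

The surface $F_2$ is obtained from $\widetilde T$ by contracting the $(-2)$-curves over $Z'$. The class $-K_{\widetilde T}=(2H-E_1)|_{\widetilde T}$ is nef of degree $5$, and
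\[
h:=-K_W|_{\widetilde T}=r+(H-\varepsilon_1-\varepsilon_2-\varepsilon_3).
\]
The second summand is effective and supported over $C$. By Lemma~\ref{lem:conic}, $h$ is non-negative on its components, so $h$ is nef. As $h^2=1$ and $-K_{\widetilde T}\cdot h=3$, it defines a birational morphism $\widetilde T\to\PP^2$. The contracted curves are the components of $C$, the secant rulings meeting $Z'$, and the $(-2)$-curves over $Z'$.
\end{Construction}

We use the same letter for a divisor and its strict transforms. For general pairs, the next statement is proved in \cite[Section~2]{MMZ}.

\begin{Proposition}\label{prop:pairX}
The $3$-fold $W$ is weak Fano, $|-K_W|$ is free, and the anticanonical contraction $W\to\overline V$ is small. Let $V\to\overline V$ be its flop. Then $F_1,F_2\subset V$ are disjoint planes, and their contraction is a member $X$ of $\FF$.

The $K_V$-trivial curves have degrees $(1,0)$ or $(0,1)$ on $(F_1,F_2)$, except for one curve $l$ of degrees $(1,1)$ when $C$ is smooth. At most one fibre of $V\to\overline V$ is reducible, and none is if $C$ is smooth.
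\end{Proposition}

\begin{proof}
The divisor $-K_W$ is nef on $F_1$ and $F_2$, and positive on all curves not contained in them. So it is nef and big. The $K_W$-trivial curves are the components of $C$ and the secant rulings of each $Q_i$ that meet the other cubic. Their degrees on $(F_1,F_2)$ are $(-1,0)$ or $(0,-1)$, except that a smooth $C$ has degrees $(-1,-1)$. Only $R_1$ and $R_2$ can meet each other.

Since $h^0(-K_W)=10$ and $h^0(2H-E_1)=7$, the system $|-K_W|$ cuts the complete system $|h|$ on $F_2$. It also contains $F_2+|2H-E_1|$. Hence it is free and birational, and it maps each $F_i$ onto a plane.

By \cite{Kol89}, the flop $V$ is smooth and its fibres over $\overline V$ are the same as those of $W$, with all degrees changed in sign. The pair $(W,F_i)$ is canonical, and over $\overline V$ the divisor $K+F_i$ is anti-nef on $W$ and nef on $V$. Thus $(V,F_i)$ is canonical. So $F_i\subset V$ is a Du Val surface whose canonical class is nef over $\PP^2$, which forces $F_i\simeq\PP^2$. By adjunction its normal bundle is $\OO(-2)$. The two planes are disjoint because $-K\cdot F_1\cdot F_2=0$.

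The nef divisor $-2K_V+F_1+F_2$ contracts exactly these planes. Its image $X$ has $\Cl(X)=\ZZ[-K_X]$ and $h^0(-K_X)=10$.
\end{proof}

For the converse we use the following results of Takagi \cite[Main Theorem, Proposition~2.1 and Section~8]{Tak}, numbered as in the arXiv version.

\begin{thm}[Takagi]\label{thm:Tak}
Let $X$ be a member of $\FF$. Then $|-K_X|$ is free away from $P_1,P_2$, and its general member has only nodes. Let $\{i,j\}=\{1,2\}$, and let $Y_i\to X$ be the blow-up of $P_i$, with exceptional plane $F_i$. Then $-K_{Y_i}$ is nef and there is a link
\[
X\longleftarrow Y_i\dashrightarrow Y_i^+\dashrightarrow Y_i'\longrightarrow B_5 .
\]
It consists of a flop, one flip, and the blow-up of a smooth sextic curve in the smooth quintic del Pezzo $3$-fold $B_5$, with exceptional divisor $E_i\sim-K_{Y_i'}-2F_i$. The flip is obtained by blowing up $P_j$, performing the Atiyah flop of the flipping curve, and contracting $F_j\simeq\mathbb F_1$ onto the flipped curve $e$.
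\end{thm}

We write $L$ for $-K_X$ and its pull-backs. On $Y_i'$ the hyperplane class of $B_5$ is $L-\frac32F_i\sim F_i+E_i$, and $E_i\sim L-\frac52F_i$ spans a boundary ray of the effective cone. On the blow-up $V$ of both points we have
\begin{equation}\label{eq:numbers}
(-K_V)^3=14,\qquad(-K_V)^2F_i=1,\qquad(-K_V)F_i^2=-2,
\end{equation}
and every prime divisor other than $F_1,F_2$ has class
\begin{equation}\label{eq:eff}
aL-a_1F_1-a_2F_2,\qquad a\geq1,\quad a_1,a_2\leq\tfrac52a.
\end{equation}

\begin{Proposition}\label{prop:Xpair}
Every member $X$ of $\FF$ comes from an admissible pair. The quadric and the unordered pair are canonically determined by $X$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:Tak} the divisor $-K_V$ is nef and big. By \eqref{eq:eff} the anticanonical contraction of $V$ is small.

We first find the class of $E_i$ on $V$. As $F_j$ is the exceptional divisor of the blow-up of $e\subset Y_i'$,
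\[
E_i\sim-K_V-2F_i-cF_j,\qquad c=\mult_eE_i+2\mult_eF_i-1.
\]
We have $K_{Y_i'}\cdot e=1$, so $F_i\cdot e<0$ and $e\subset F_i$. Since $c\leq2$ by \eqref{eq:eff}, we get $\mult_eF_i=1$. Hence the hyperplane class of $B_5$ corresponds to $-K_V-F_i$. Now $h^0(-K_V-F_1-F_2)\geq10-6=4$, so the image of $e$ in $B_5\subset\PP^6$ lies in a plane and is not the sextic. Nor is $e$ a fibre of $E_i$. Therefore $e\not\subset E_i$ and $c=1$. It follows that
\[
H:=-K_V-F_1-F_2\sim F_1+E_1\sim F_2+E_2
\]
is movable and big.

Let $W$ be the flop of all the $K_V$-trivial curves. It is a smooth weak Fano $3$-fold, and $H$ is positive on its $K$-trivial curves. No $K_W$-negative extremal ray is small, so $H$ is nef. The divisors $K_W+H\sim-F_1-F_2$ and $K_W+2H\sim E_1-F_2$ have no sections. By vanishing,
\[
\chi(tH)=\tfrac16(t+1)(t+2)(H^3t+3).
\]
The coefficient of $t^2$ is $-\frac14K_WH^2=\frac32$ by \eqref{eq:numbers}. Thus $H^3=2$ and $h^0(H)=5$. So the ample model of $H$ has $\Delta$-genus zero and is a quadric $Q\subset\PP^4$ \cite{Fuj90}.

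Since $K_W+3H\sim E_1+E_2$ and $\rho(W)=3$, the exceptional divisors of $W\to Q$ are $E_1$ and $E_2$, both of discrepancy one. So $Q$ is terminal and $\QQ$-factorial, hence smooth, and each $E_i$ maps onto a curve $\Gamma_i$.

Both extremal rays of $W$ over $Q$ are $K_W$-negative. By Mori's classification each $E_i$ is a $\PP^1$-bundle whose fibre $f_i$ spans one of them. From $K_W+3H\sim E_1+E_2$ we get $E_j\cdot f_i=0$. So $E_1\cap E_2$ is a union of fibres of both bundles, and must be empty. Hence $W$ is the blow-up of two disjoint smooth curves, of degree $-K_W\cdot H\cdot E_i=3$. They are twisted cubics because $Q$ contains no plane. They have no $4$-secant line because $-K_W$ is nef. All the steps are canonical and reverse those of Proposition~\ref{prop:pairX}.
\end{proof}

\section{K-stability: anticanonical K3 surfaces}\label{Sec2}

Let $X$ be any member of $\FF$. Let $\Lambda\subset X$ be the union of the images of the $K_V$-trivial curves. It contains $P_1$ and $P_2$. In this section we fix a point $x\in X\setminus\Lambda$ and view it also as a point of $V$ and of $\overline V\subset\PP^9$.

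\begin{Lemma}\label{lem:NL}
A very general $S\in|-K_X|$ through $x$ is a K3 surface with nodes at $P_1,P_2$ and no other singularities, and $\Cl(S)=\ZZ[-K_X|_S]$.
\end{Lemma}

\begin{proof}
By \eqref{eq:numbers} and \eqref{eq:eff}, every surface in $\overline V$ other than the two planes has degree at least $10$. A trigonal Fano $3$-fold is swept out by cubic surfaces, so $\overline V$ is an intersection of quadrics \cite{CPS05}. A surface covered by lines through $x$ would lie in the tangent space $T_x\overline V$ and have degree at most $2$. So only finitely many lines pass through $x$.

Let $\Pi\simeq\PP^8$ be the system of members of $|-K_V|$ through $x$. Its general member is smooth. We list the divisors in $\Pi$ formed by singular members, according to the position of a singular point $z$.

Suppose first that $z$ is on no $K_V$-trivial curve. If $x\in T_z\overline V$, then $z=x$ or $z$ is on a line through $x$. These members form a family of dimension at most $6$. The members with $x\notin T_z\overline V$ are dense in the dual variety $\Delta$ of the birational projection of $\overline V$ from $x$. This variety is irreducible. If it is a divisor, then by biduality its general member has just one such singular point, which is a node.

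Suppose next that $z$ is on an irreducible fibre $c$ of $V\to\overline V$. For some $i$ we have $F_i\cdot c=1$, and $F_i$ embeds in $\overline V$. So the scheme-theoretic fibre is generically reduced. By \cite{KM92}, the tangent cone of $\overline V$ at the image $\bar z$ has rank at least $3$. If the rank is $3$, its vertex line lies in the plane $F_i$, which does not contain $x$. In either case, a general hyperplane through $x$ and $\bar z$ cuts a node at $\bar z$, and its pull-back to $V$ is smooth along $c$. So this case gives no divisor in $\Pi$.

Finally, the reducible fibre, if present, gives at most one hyperplane of $\Pi$. The complement of a hyperplane is simply connected. Hence the monodromy on $H^2(\widetilde S,\QQ)$, for very general $\widetilde S\in\Pi$, is generated by the conjugates of a single element, which is a reflection or the identity.

The monodromy preserves $\Pic(\widetilde S)_\QQ$ and its orthogonal complement, so it is trivial on one of them. The universal family is a projective bundle over $\Bl_xV$. By the global invariant cycle theorem all invariant classes come from $V$, and so they are algebraic. Thus the monodromy is trivial on $\Pic(\widetilde S)_\QQ$, and $\Pic(V)$ has finite index in $\Pic(\widetilde S)$.

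By \eqref{eq:numbers} this sublattice has discriminant $60$. A proper overlattice would have discriminant $15$, which is impossible for an even lattice of rank three. So $\Pic(\widetilde S)=\Pic(V)$. The surface $S$ is obtained by contracting the two lines $\widetilde S\cap F_i$.
\end{proof}

\begin{Proposition}\label{prop:general}
If the centre of $v$ is not contained in $\Lambda$, then $\beta(v)>0$.
\end{Proposition}

\begin{proof}
Choose $x\notin\Lambda$ in the centre. We apply \cite[Lemma~5.9]{MMZ}, which is deduced from \cite[Lemma~3.2]{AZ23}. It concerns a $\QQ$-Fano $3$-fold that is Gorenstein in codimension two and has $(-K_X)^3<16$. It states that $\delta_x(X)>1$ at a smooth point $x$, provided $x$ is a smooth point of a Du Val K3 surface $S\in|-K_X|$ with $\Cl(S)=\ZZ[-K_X|_S]$. Lemma~\ref{lem:NL} gives such a surface.
\end{proof}

\section{K-stability: the link to the quintic del Pezzo $3$-fold}\label{Sec3}

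\begin{Notation}
We consider the link centred at $P_2$, and write $Y,Y^+,Y',F,E$ without the index. Everything applies equally with the indices exchanged. Let $T\subset Y'$ and $F^+\subset Y^+$ be the strict transforms of $F$, and put $\Gamma=E|_T$. Set
\[
\kappa=0.66\ \text{ if $C$ is smooth},\qquad\kappa=0.6775\ \text{ if $C$ is singular}.
\]
All decimal numbers below are exact.
\end{Notation}

\begin{Lemma}\label{lem:geometry}
The pair $(T,\Gamma)$ is log canonical, and $\widetilde T$ is the minimal resolution of $T$. The morphism $\widetilde T\to\PP^2=F$ blows up four points $p_1,\dots,p_4$, with total exceptional classes $e_1,\dots,e_4$, where $e_4=e$ is the flipped curve and
\[
\Gamma\sim5h-2(e_1+e_2+e_3)-3e_4.
\]
The morphism $T\to F^+$ contracts $e$ to a smooth point $x_0$. The flipping curve meets $F^+$ only at $x_0$, and transversely.

The surface $F^+$ is the blow-up of $\PP^2$ along the curvilinear scheme $Z$ defined by $p_1,p_2,p_3$. The flopped curves are its exceptional curves. Let $\gamma$ be the one over a point where $Z$ has length $k$. Then $\gamma^2=-\frac1k$, $F^+\cdot\gamma=-1$ and $E\cdot\gamma=2$. If $k\geq2$, then $\gamma$ contains one singular point of $F^+$, of type $A_{k-1}$.

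Call $\gamma$ \emph{ordinary} if $x_0\notin\gamma$. Then the following hold.
\begin{enumerate}[(a)]
\item An ordinary $\gamma$ is a secant ruling through a point where $Z'$ has length $k$. Neither $\gamma$ nor its $A_{k-1}$ point lies in $E$. The curve $\Gamma$ is singular at a point of $\gamma$ only if $Q_2$ is a cone and $\gamma$ is the tangent line to $\Gamma_2$ at the vertex.
\item If $C$ is smooth, then every $\gamma$ is ordinary and $\Gamma$ is smooth along $e$. The projection from $p_4$ embeds $Z$ into $e$, with image disjoint from $\Gamma$.
\item If $C$ is singular, then $p_1,\dots,p_4$ lie on a smooth conic. Exactly one flopped curve $\gamma_0$ is not ordinary, and it has $k\geq2$ if and only if $o\in\Gamma_1$. We have $E|_{F^+}=\gamma_0+\Gamma'$, where $\Gamma'$ has a node or an ordinary cusp at $x_0$.

If $k=1$, then $\Gamma'\cdot\gamma_0=3$. If $k\geq2$, then $(\Gamma'\cdot\gamma_0)_{x_0}=2$, and the only other point of $\Gamma'\cap\gamma_0$ is the $A_{k-1}$ point. There, in suitable analytic coordinates,
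\begin{equation}\label{eq:chart}
F^+=\{ut=w^k\},\qquad E=\{w=0\},\qquad\gamma_0=\{u=w=0\}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The morphism $W\to B_5$ is given by $|2H-E_1|$. So the image $\overline T$ of $F$ is the anticanonical model of $\widetilde T$, and the sextic is the image of the strict transform $\widetilde\Gamma$ of $\Gamma_2$. The pair $(Y',T)$ is crepant over the plt pair $(B_5,\overline T)$. Hence $T$ is normal and $\widetilde T\to\overline T$ factors through it.

Up to sign, the roots of $\Pic(\widetilde T)$ are $\varepsilon_a-\varepsilon_b$, $r'-r$, $r-\varepsilon_a-\varepsilon_b$ and $r'-\varepsilon_a-\varepsilon_b$. So the $(-2)$-curves are those over $Z'$, the curve over the vertex if $Q_2$ is a cone, and $R_1$ if $C$ is singular. Only the last two meet $\widetilde\Gamma$.

At an $A_k$ point of $\overline T$ on the sextic, choose coordinates in which $\overline T=\{uu'=w^{k+1}\}$ and the sextic is $\{u'=w=0\}$. The chart $u'=tw$ of the blow-up is \eqref{eq:chart}. It follows that $(T,\Gamma)$ is log canonical, and that $\Gamma$ pulls back to $\widetilde\Gamma$ plus the reduced $A_k$ chain. Moreover, $T\to\overline T$ extracts the end of the chain opposite to $\widetilde\Gamma$.

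If $C$ is smooth, put $e_a=r-\varepsilon_a$ for $a\leq3$, and $e_4=H-\sum\varepsilon_a$. Then $e_4$ is the strict transform of $C$, and $\Gamma\sim r+2r'$ has the stated class.

Suppose that $C$ is singular. Let $k=1$ if $o\notin\Gamma_1$, and otherwise let $k\in\{2,3\}$ be the length of $Z'$ at $o$. The chain consists of $R_1$ followed by the $k-1$ $(-2)$-curves over $o$, and its last curve meets $R_2$. Number the classes so that $R_2\sim r-\varepsilon_1$. The chain then has class $r'-\varepsilon_2-\varepsilon_3$. Put
\[
e_1=H-\textstyle\sum\varepsilon_a,\quad e_2=r-\varepsilon_2,\quad e_3=r-\varepsilon_3,\quad e_4=r-\varepsilon_1.
\]
Again $\Gamma$ has the stated class.

In both cases $K_{Y'}\cdot e_4=3-2>0$, so $e_4=e$ and $T\cdot e=-2$. The description of the flip in Theorem~\ref{thm:Tak} gives the assertions on $x_0$. From $-K_{Y'}|_T=h+e_4$ we get $-K_{Y^+}|_{F^+}=h$. The flopped curves are negative on $F^+$, so they are its $h$-trivial curves. The curves contracted by $\widetilde T\to T$ are the $(-2)$-curves over $Z$, other than $\gamma_0$. This describes $F^+$.

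Parts (a)--(c) are now read off on $\widetilde T$. For (b), the lines through $p_4$ are the secant rulings. So the image of $Z$ is $\Gamma_1\cap C$, whereas $\Gamma\cap e=\Gamma_2\cap C$. For (c), the conic is a general member of $|r'|=|2h-\sum e_a|$, and $\widetilde\Gamma\cdot e=2$.
\end{proof}

\begin{Construction}
Fix a divisorial valuation $v$. Let $m$ be large and even, and put $d_m=h^0(X,mL)$. Choose a basis $\{f_a\}$ of $H^0(X,mL)$ compatible with the filtrations by $v$ and by $\ord_F$. Then $S_X(v)=\lim\frac1{md_m}\sum v(f_a)$ by \cite{BJ20}. We set
\[
D=\frac6{5md_m}\sum_{\ord_F(f_a)<3m/2}\{f_a=0\},\qquad
b(v)=A_X(v)-\lim_{m\to\infty}v(D)-\tfrac15v(E).
\]
The number $v(D)$ does not depend on the basis. Any two filtrations admit a common compatible basis \cite[Lemma~3.1]{AZ22}. So we may also require compatibility with a flag made of $F$, a curve on a model of $F$, and a point of that curve.

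Numerical statements about $D$ will hold up to errors tending to zero as $m\to\infty$. Likewise, pairs involving $D$ will be log canonical (lc) after $D$ is multiplied by a factor tending to one. Since $v$ is fixed, these errors do not affect $b(v)$, and we omit them.
\end{Construction}

\begin{Proposition}\label{prop:B5}
We have $\beta(v)\geq\frac56b(v)$.
\end{Proposition}

\begin{proof}
The $f_a$ with $\ord_F(f_a)\geq\frac32m$ form a basis of $H^0(B_5,\OO(m))$. Asymptotically they are $\frac5{15}=\frac13$ of the whole basis. Let $M\subset X$ and $M'\subset B_5$ be the divisors of one of them. The sub-pair $(X,\frac2mM-E)$ and the pair $(B_5,\frac2mM')$ have trivial log canonical class. Their crepant pull-backs to $Y$ and $Y'$ agree, because $\ord_FE=\frac52$ and $\ord_FM=\ord_FM'+\frac32m$. Hence
\[
A_X(v)-\tfrac2mv(M)+v(E)=A_{B_5}(v)-\tfrac2mv(M').
\]
The $3$-fold $B_5$ is K\"ahler--Einstein \cite{CS09}, hence K-semistable. So the average of the right-hand side has non-negative limit. These sections therefore contribute at most $\frac16(A_X(v)+v(E))$ to $S_X(v)$. The others contribute $\frac56\lim v(D)$.
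\end{proof}

We now restrict $D$ to $F$. For $0\leq s\leq3$ put
\[
\mu=\bigl(\tfrac{s-1}2\bigr)_+,\qquad\nu=(s-2)_+,\qquad N_s=sh-\mu(e_1+e_2+e_3)-\nu e_4.
\]
The class $N_s$ is nef, and $N_s^2=s^2-3\mu^2-\nu^2$. We shall use the following integrals.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
g&s^3&s\mu^2&\mu^3&s\nu^2&\mu\nu^2&\nu^3\\\hline
\int_0^3g\,ds&\frac{81}4&\frac53&\frac12&\frac{11}{12}&\frac7{24}&\frac14
\end{array}
\]
By Lemma~\ref{lem:geometry}, the class $L-\frac s2F$ on $Y'$ restricts to $sh-\frac{s-1}2(e_1+e_2+e_3)-(s-2)e_4$. So the graded piece of $H^0(X,mL)$ with $\ord_F=\frac{ms}2$ is a subspace of $H^0(\widetilde T,mN_s)$. Since $\frac32\int_0^3N_s^2\,ds=10=15-5$, the codimensions of these subspaces add up to $o(m^3)$. In particular
\[
D\sim_\QQ\tfrac45L,\qquad\ord_FD=\tfrac3{25}\int_0^3\tfrac s2N_s^2\,ds=0.86.
\]
Thus $K_X+D+\frac15E\sim_\QQ0$. On each of $Y$, $Y^+$ and $Y'$ we obtain
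\begin{equation}\label{eq:b}
b(v)=A(v)-0.86\,v(F)-v(D)-0.2\,v(E).
\end{equation}
From now on $A$ is the log discrepancy on the model at hand, and $F,D,E$ are strict transforms. For every flopped curve, $D\cdot\gamma=0.86-0.4=0.46$.

\begin{Lemma}\label{lem:surface}
\leavevmode
\begin{enumerate}[(a)]
\item For every choice of $D$, the pair $(\PP^2,\frac1\kappa D|_F)$ on $Y$ is lc.
\end{enumerate}
In each of the following cases $D$ can be chosen, depending on the point $x$, to have the stated form. The divisor $\Omega$ is effective and does not contain the displayed curve.
\begin{enumerate}[(a),start=2]
\item If $C$ is smooth and $x\in e$, then $D|_T=0.94\,e+\Omega$. We have $(\Omega\cdot e)_x\leq0.62$, and $(\Omega\cdot e)_x\leq0.44$ if $x\in\Gamma$.
\item If $x\in\gamma_0$ and $k=1$, then $D|_{F^+}=0.715\,\gamma_0+\Omega$. We have $(\Omega\cdot\gamma_0)_x\leq0.675$, and $(\Omega\cdot\gamma_0)_x\leq0.5$ if $x=x_0$.
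\item If $x\in\gamma_0$ and $k\geq2$, then $D|_{F^+}=c_k\gamma_0+\Omega$ with $c_k=0.83+0.05k<1$. We have $(\Omega\cdot\gamma_0)_x=0.335$ if $x=x_0$, and $(\Omega\cdot\gamma_0)_x\leq\frac18+\frac{c_k}k$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
We view $H^0(mN_s)$ as a space of plane curves of degree $ms$, and filter it by the order $mj$ along a rational curve $G$ on or over $\PP^2$. In each case below, the graded pieces are linear systems on $G$ with a prescribed fixed divisor and with residual degree $m\ell(s,j)$. In each case $2\int\ell\,dj=N_s^2$, so the residual systems are asymptotically complete. Write
\[
\av g=\tfrac3{25}\int_0^3\Bigl(2\int g\,\ell\,dj\Bigr)ds,\qquad\text{so that }\av s=1.72.
\]
If $D$ is compatible with the flag $(F,G,x)$, the plane divisor $D|_F$ has order $\av j$ along $G$. Its residual part meets $G$ at $x$ with multiplicity $\av{\ell/2}$ plus the average multiplicity of the fixed divisor at $x$. We divide all degrees and orders by $m$.

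\smallskip\noindent\emph{Proof of (b).} Take $G=e$ and $p_4=[0:0:1]$, with last coordinate $z$. Scaling $z$ degenerates a curve to its initial form $z^{s-j}f_j$ at $p_4$. It degenerates $Z$ flatly to its projection $\overline Z\subset\{z=0\}$. Hence $f_j$ vanishes on $(j+\mu-s)_+\overline Z$. So $\nu\leq j\leq s$ and $\ell=j-3(j+\mu-s)_+$, and we find:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
g&2\int g\ell\,dj&\av g\\\hline
j&\frac23(s^3-\nu^3)-3s\mu^2+\mu^3&1.06\\
(j+\mu-s)_+&s\mu^2-\frac73\mu^3&0.06
\end{array}
\]
Thus $\av{\ell/2}=0.44$. The fixed part adds at most $0.18$, and adds nothing at the points of $\Gamma$. On $Y'$ the coefficient of $e$ is $1.06-\av{s-2}=0.94$.

\smallskip\noindent\emph{Proof of (c).} Take $G=\gamma_0$ and project from its image $p\in\PP^2$. As the four points lie on a smooth conic, $Z\setminus\{p\}$ projects isomorphically onto a divisor $\overline Z$ of degree two that does not contain $x_0$. Now $\mu\leq j\leq s$, the total degree is $j$, and the fixed divisor is $(\mu+\nu-j)_+x_0+(j+\mu-s)_+\overline Z$. We find:
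\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
g&2\int g\ell\,dj&\av g\\\hline
j&\frac23s^3-2s\mu^2-\mu\nu^2-\frac13\nu^3&1.175\\
(\mu+\nu-j)_+&\mu\nu^2-\frac13\nu^3&0.025\\
(j+\mu-s)_+&s\mu^2-\frac53\mu^3&0.1
\end{array}
\]
Thus $\av{\ell/2}=0.475$, and the two bounds follow. On $Y^+$ the coefficient of $\gamma_0$ is $1.175-0.46=0.715$.

\smallskip\noindent\emph{Proof of (d).} Let $G$ be a smooth conic through the four points, and let $p$ be the image of $\gamma_0$. Then $0\leq j\leq\frac s2$ and $\ell=2s-4j-3(\mu-j)_+-(\nu-j)_+$. The fixed divisor has multiplicity $k(\mu-j)_++(\nu-j)_+$ at $p$. We find:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
g&2\int g\ell\,dj&\av g\\\hline
j&\frac16s^3-\mu^3-\frac13\nu^3&0.335\\
(\mu-j)_+&2s\mu^2-\frac{10}3\mu^3-\mu\nu^2+\frac13\nu^3&0.175\\
(\nu-j)_+&(2s-3\mu-\nu)\nu^2&0.085
\end{array}
\]
Thus $\av{\ell/2}=0.745$. The order $i$ at $p$ on $G$ has average $\av i=0.83+0.175k$.

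Each possible pair $(i,j)$ is realized by $jG$ plus a sum of chords and tangent lines of $G$. We take these lines to cut $p$ with multiplicity $i$. If $k=2$, we take $(\mu-j)_+$ of them through the other point of $Z$. Give weight $1$ to a parameter of $G$ at $p$, and weight $a\geq2$ to the equation of $G$. Such a curve then has weighted order $i+aj$, and its multiplicity at $p$ is at least $\frac i2+j$. So it belongs to $N_s$.

The curve $\gamma_0$ corresponds to $a=k$, and the value of our curve for the flag $(\gamma_0,x_0)$ is $(i+kj,j)$. These values are distinct. Hence
\[
c_k=\av{i+kj}-0.46k=0.83+0.05k,
\]
and the multiplicity at $x_0$ is $0.335$. A linear system on $\PP^1$ has a basis compatible with any two given points. So the multiplicities for the flags at $x_0$ and at any other point add up to at most $\Omega\cdot\gamma_0=0.46+c_k/k$. This gives the last bound.

\smallskip\noindent\emph{Proof of (a).} Let $w$ be a divisorial valuation on $\PP^2$, and let $q$ be a point of its centre. The value $w(D|_F)$ is at most the value obtained from bases compatible with $w$. Act by a one-parameter subgroup of $\mathrm{PGL}_3$ on the linear systems, on their flags given by $w$, and on $q$, and pass to the limit. Bases compatible with the limit flags deform to bases compatible with the original flags. By semicontinuity of log canonical thresholds, it suffices to prove the claim at the limit point for one such limit basis.

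Suppose that $C$ is smooth. Degenerate as in (b), then make $\overline Z$ a triple point, and finally make the flags torus invariant. The monomial bases give a divisor supported on the coordinate triangle, with coefficients $\av{s-j}=0.66$, $0.62$ and $0.44$. This proves the claim.

Suppose that $C$ is singular. A general one-parameter subgroup preserving the conic $G$ moves $q$ and the four points to a single point $p$. So we may assume that $k=3$ and $q=p$. Write $G=\{y_2=y_1^2\}$, and let $G'$ be the exceptional curve of the blow-up of $p$ with weights $(1,2)$. It has log discrepancy $3$, self-intersection $-\frac12$ and different $\frac12\{y_1=0\}$.

To bound a valuation on a divisor of basis type, we may take the basis to be compatible also with a flag $(G',x)$, where $x$ lies in the centre of that valuation. Use as many tangent lines at $p$ as possible in the curves constructed in (d). Their initial forms are $(y_2-y_1^2)^jy_2^{i/2}$, up to at most one factor $y_1$.

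The order along $G'$ is therefore $\av{i+2j}=2.025\leq3\kappa$, and the residual part has degree $1.0125$ on $G'$. Its multiplicity at $G\cap G'$ is $0.335$. So at every other point it is at most $1.0125-0.335=\kappa$. For fixed $i+2j$ the exponent $j$ runs over an interval, and the mean multiplicity at $\{y_1=0\}$ is half the length of this interval. So the multiplicity at that point is at most $\av j=0.335\leq\kappa/2$. Inversion of adjunction on $G'$ proves the claim.
\end{proof}

\section{K-stability: the singular points and the flopping curves}\label{Sec4}

We start with a standard property of adjoint ideals; compare \cite[Section~9.5]{Laz04}.

\begin{Lemma}\label{lem:lift}
Let $U$ be a normal variety, projective and birational over an affine variety. Let $S\subset U$ be a normal prime divisor, and let $\Delta$ be an effective $\QQ$-divisor not containing $S$, with $K_U+S+\Delta$ $\QQ$-Cartier. Write $(K_U+S+\Delta)|_S=K_S+\Delta_S$. Let $M$ be a line bundle such that $M-(K_U+S+\Delta)$ is relatively nef.

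Then every section of $M|_S\otimes\mathcal J(S,\Delta_S)$ lifts to a section $f$ of $M$ with $A_{U,S+\Delta}(w)+w(f)>0$ for all divisorial valuations $w\neq\ord_S$.
\end{Lemma}

\begin{proof}
On a log resolution $g\colon\widetilde U\to U$, put $P=\lceil K_{\widetilde U}+\widetilde S-g^*(K_U+S+\Delta)\rceil$. The given section is a section of $(g^*M+P)|_{\widetilde S}$. It lifts because $H^1(g^*M+P-\widetilde S)=0$ by Kawamata--Viehweg vanishing. The positive part of $P$ is exceptional, so the lift is a section of $M$. The inequality holds because $\widetilde S$, together with the fractional divisor added in rounding up, is a plt boundary.
\end{proof}

\begin{Lemma}\label{lem:Sigma}
Suppose that the centre of $v$ on $Y^+$ lies in a flopped curve $\gamma$. In a neighbourhood of $\gamma$ there is a surface $\Sigma\sim F$, with $\Sigma|_F=k\gamma$, such that
\begin{equation}\label{eq:Sigma}
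b(v)\geq(1-\kappa)A(v)-(0.86-\kappa)v(F)-(\kappa-0.46)v(\Sigma)-0.2\,v(E).
\end{equation}
On $Y$ the pencil spanned by $F$ and $\Sigma$ is free and maps the flopping curve isomorphically onto $\PP^1$.

Suppose that $k\geq2$. At a point of $\gamma$ where $F=\{n=0\}$ is smooth and $\gamma=\{n=y=0\}$, we have $\Sigma=\{y^k+n\tau=0\}$, where $\tau|_\gamma$ vanishes to order at most one. At the point where $F=\{ut=w^k\}$ and $\gamma=\{u=w=0\}$, the surface $\Sigma$ is smooth and tangent to $\{u=0\}$.
\end{Lemma}

\begin{proof}
We work on $Y$, over a small affine neighbourhood of the image of the flopping curve $\gamma^-$. Here $F\cdot\gamma^-=1$ and $D\cdot\gamma^-=-0.46$.

Lemma~\ref{lem:lift} with $S=F$, $\Delta=0$ and $M=\OO(F)$ shows that some members of $|F|$ are disjoint from $F$. They meet $\gamma^-$ once, so they are smooth there, and the value of $v$ on them is at most $A(v)$. Let $\Sigma$ be one for which this value is largest.

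Now apply the same lemma with $\Delta=\frac1\kappa(D+0.46\,\Sigma)$, multiplied by a factor slightly smaller than one. This divisor has degree zero on $\gamma^-$, and its multiplier ideal on $F$ is trivial by Lemma~\ref{lem:surface}(a). We obtain a member $\Sigma'$ of $|F|$, disjoint from $F$, with
\[
A(v)+v(\Sigma')\geq v(F)+\tfrac1\kappa\bigl(v(D)+0.46\,v(\Sigma)\bigr).
\]
Since $v(\Sigma')\leq v(\Sigma)$, this gives
\[
v\bigl(D+\kappa F-(\kappa-0.46)\Sigma\bigr)\leq\kappa A(v).
\]
The divisor on the left has degree zero on $\gamma^-$, so the same inequality holds on $Y^+$. Together with \eqref{eq:b} it proves \eqref{eq:Sigma}.

On $Y^+$ the divisor $\Sigma|_F$ is supported on $\gamma$ and has degree $-1$ on it, so it is $k\gamma$. This gives the local equations, except for the assertion on $\tau$.

For $k\geq2$, the differentials of the equations of $F$ and $\Sigma$ are proportional along $\gamma$. So they are sections of one line subbundle of $N_\gamma^\vee\otimes\OO(F)$. The first has a single simple zero, at the singular point of $F$. Thus the subbundle has degree one. The second is non-zero at that point, so it also has a single simple zero.
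\end{proof}

\begin{Proposition}\label{prop:main}
Suppose that the centre of $v$ on $Y^+$ lies in $F^+$, or that $C$ is smooth and the centre of $v$ on $Y'$ lies in $e$. Then $b(v)>0$, except possibly in the following cases.
\begin{enumerate}[(1)]
\item The centre lies in an ordinary flopped curve with $k=3$ that passes through a singular point of $\Gamma$.
\item The conic $C$ is singular, $o\in\Gamma_1$, and the centre of $v$ on $Y_1$ lies in a flopping curve.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $x$ be a general point of the centre, taken on $Y'$ in Case~2 and on $Y^+$ otherwise. All pairs are considered near $x$. By \eqref{eq:b} and inversion of adjunction,
\begin{equation}\label{eq:easy}
\bigl(F,(D+0.2E)|_F\bigr)\text{ lc}\quad\Longrightarrow\quad b(v)\geq0.14\,v(F)>0.
\end{equation}
We shall repeatedly use that a convex combination of lc boundaries is lc.

\smallskip\noindent\emph{Case 1: $x\neq x_0$ and $x$ is on no flopped curve.} The boundaries $\frac1\kappa D|_F$ and $\Gamma$ are lc, and $\kappa+0.2<1$. So \eqref{eq:easy} applies.

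\smallskip\noindent\emph{Case 2: $C$ is smooth and $x\in e$.} We use Lemma~\ref{lem:surface}(b). If $x\notin\Gamma$, then $e+\Omega$ is lc by adjunction to $e$. If $x\in\Gamma$, then $\Gamma\cdot e=3$ shows that
\[
0.44\bigl(e+\tfrac1{0.44}\Omega\bigr)+0.54\bigl(e+\tfrac13\Gamma\bigr)+0.02\,\Gamma=0.98\,e+\Omega+0.2\,\Gamma
\]
is lc. In both cases \eqref{eq:easy} applies.

\smallskip\noindent\emph{Case 3: $x$ is on an ordinary curve $\gamma$.} Write $[a_1,a_2,a_3]$ for the boundary $a_1F+a_2\Sigma+a_3E$ on $Y^+$. By \eqref{eq:Sigma}, it is enough to show that $[0.6,0.6,0.6]$ is lc when $C$ is smooth, and that $[0.6,0.68,0.63]$ is lc when $C$ is singular. In the latter case $k\leq2$ and $\Gamma$ is smooth along $\gamma$.

Put $d=(E\cdot\gamma)_x\leq2$. By adjunction to $F$, the boundaries $[1,0,1]$ and $[1,\frac1k,\frac12]$ are lc, and so is $[1,\frac1k,1]$ if $d\leq1$. For $k\geq2$, adjunction to $\Sigma$ shows that $[\frac1k,1,0]$ is lc, and so is $[\frac1k,1,\frac12]$ if $\Sigma$ is smooth at $x$.

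If $k=1$, we use
\[
0.7\,[1,1,\tfrac12]+0.3\,[1,0,1]=[1,0.7,0.65].
\]
If $d\leq1$, and $k=2$ or $k=3$, we use respectively
\begin{align*}
0.64\,[1,\tfrac12,1]+0.36\,[\tfrac12,1,0]&=[0.82,0.68,0.64],\\
0.6\,[1,\tfrac13,1]+0.4\,[\tfrac13,1,0]&=[\tfrac{11}{15},0.6,0.6].
\end{align*}

Let now $k\geq2$ and $d=2$. Then $F$ is smooth at $x$, and we use the coordinates of Lemma~\ref{lem:Sigma}.

Suppose that $\Gamma$ is smooth at $x$. It is tangent to $\gamma$, so on $E$ the function $y$ is a multiple of $n$ up to terms of order two. Thus $\Sigma|_E=\{y^k+n\tau=0\}$ is smooth or nodal, and $[0,1,1]$ is lc. We use
\[
0.6\,[1,\tfrac1k,\tfrac12]+0.4\,[0,1,1]=[0.6,\,0.4+\tfrac{0.6}k,\,0.7].
\]

Suppose that $\Gamma$ is singular at $x$. Then $C$ is smooth, and outside the exception (1) we have $k=2$. If $\Sigma$ is smooth at $x$, we use
\[
0.6\,[\tfrac12,1,\tfrac12]+0.4\,[1,0,1]=[0.7,0.6,0.7].
\]
Otherwise $\tau,y,n$ are coordinates, and $\Sigma$ has the double cover $(\tau,y,n)=(\xi^2,\xi\eta,-\eta^2)$. The equation of $E$ has linear part $n$ and contains the monomial $\tau^2$. It pulls back to a tacnode, whose threshold is $\frac34$. So $[0,1,\frac34]$ is lc, and we use
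\[
0.6\,[1,\tfrac12,\tfrac12]+0.4\,[0,1,\tfrac34]=[0.6,0.7,0.6].
\]

\smallskip\noindent\emph{Case 4: $x\in\gamma_0$ and $k=1$.} By Lemma~\ref{lem:surface}(c),
\[
(D+0.2E)|_F=0.915\,\gamma_0+\Omega+0.2\,\Gamma'.
\]
If $x\neq x_0$, the last two terms meet $\gamma_0$ at $x$ with multiplicity at most $0.875$, so this boundary is lc. If $x=x_0$, it is dominated by the lc boundary
\[
0.5\,(\gamma_0+2\Omega)+0.425\bigl(\gamma_0+\tfrac13\Gamma'\bigr)+0.075\cdot\tfrac56\Gamma'.
\]
So \eqref{eq:easy} applies.

\smallskip\noindent\emph{Case 5: $x\in\gamma_0\setminus\{x_0\}$ and $k\geq2$.} We claim that for some $\theta\geq0$,
\begin{equation}\label{eq:theta}
b(v)\geq0.14\,v(F)-0.2\,v(E)-\tfrac18\theta,\qquad A(v)\geq v(\Sigma)+v(E)+\theta.
\end{equation}
Choose $D$ as in Lemma~\ref{lem:surface}(d). If $F$ is smooth at $x$, then $(F,D|_F)$ is lc. Moreover we may take $E=\{y=0\}$, and then $\Sigma|_E=\{n\tau=0\}$ has normal crossings. So \eqref{eq:theta} holds with $\theta=0$.

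Suppose that $F$ is singular at $x$. Among the local functions on $Y^+$ that restrict to a parameter of $\gamma_0$ at $x$, choose $g$ with $\theta:=v(g)$ maximal. By \eqref{eq:chart} and Lemma~\ref{lem:Sigma}, $g$ and the equations of $\Sigma$ and $E$ are coordinates. This gives the second inequality.

The different of $\gamma_0\subset F$ has coefficient $1-\frac1k$ at $x$, and
\[
\bigl(1-\tfrac1k\bigr)+(\Omega\cdot\gamma_0)_x+\tfrac78\leq2-\tfrac{1-c_k}k<2.
\]
Apply Lemma~\ref{lem:lift} locally to $\gamma_0\subset F$, with $\Delta=\Omega+\frac78\{g=0\}$. As $c_k<1$, a parameter of $\gamma_0$ lifts to an element of $\mathcal J(F,D|_F+\frac78\{g=0\})$. Apply the lemma again to $F\subset Y^+$. We get a function $g'$, restricting to a parameter of $\gamma_0$, with
\[
A(v)+v(g')\geq v(F)+v(D)+\tfrac78\theta.
\]
Since $v(g')\leq\theta$, the first inequality follows from \eqref{eq:b}. This proves the claim.

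The boundary $F+E$ is lc, so $A(v)\geq v(F)+v(E)$. Add \eqref{eq:Sigma} to $0.6$ times the first inequality of \eqref{eq:theta}. We get
\begin{align*}
1.6\,b(v)&\geq0.3225\,A(v)-0.0985\,v(F)-0.2175\,v(\Sigma)-0.32\,v(E)-0.075\,\theta\\
&\geq0.2175\bigl(A(v)-v(\Sigma)-v(E)-\theta\bigr)\\
&\qquad+0.105\bigl(A(v)-v(F)-v(E)\bigr)+0.0065\,v(F)>0.
\end{align*}

\smallskip\noindent\emph{Case 6: $x=x_0\in\gamma_0$ and $k\geq2$.} We use the coordinates of Lemma~\ref{lem:Sigma}. Suppose first that $k\,v(y)\leq v(n)$. By Lemma~\ref{lem:surface}(d),
\[
\bigl(D+0.2E+0.8\{y=0\}\bigr)\big|_F=\gamma_0+\bigl(c_k\gamma_0+\Omega+0.2\,\Gamma'\bigr).
\]
The boundary in brackets is klt, because $c_k<1$ and $0.335+0.4<1$. So $y$ lies in the multiplier ideal. Every lift of $y|_F$ has value $v(y)$, because $v(y)<v(n)$. Lemma~\ref{lem:lift} and \eqref{eq:b} then give
\[
b(v)\geq0.14\,v(n)-0.2\,v(y)\geq0.04\,v(n)>0.
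\]

Suppose now that $k\,v(y)>v(n)$. The pencil spanned by $F$ and $\Sigma$ is given, up to a unit, by the function $\tau+y^k/n$. At $v$ this function has residue $\tau(x_0)$. It has the same limit at $x_0$ along the flipping curve, which is transverse to $F$.

So on $Y$ the centre of $v$ is a point of the strict transform $c$ of the flipping curve, and $c$ is disjoint from $F$. Thus $L\cdot c=-K_Y\cdot c=\frac12$. As $c$ passes through $P_1$, it is a flopping curve of $Y_1$. Also $o\in\Gamma_1$, since $k\geq2$. This is the exception (2).
\end{proof}

\begin{thm}\label{thm:centres}
Let $X$ be a member of $\FF$, and let $v$ be a divisorial valuation with $\beta(v)\leq0$. Then the pair of $X$ is special, and the centre of $v$ lies in the image of a flopping curve of $Y_1$ or $Y_2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:general} the centre lies in $\Lambda$. By Proposition~\ref{prop:pairX}, each component of $\Lambda$ other than $l$ is a flopping curve of some $Y_i$. The curve $l$ is disjoint from these on $V$ and is negative on $L-\frac32F_i$, so it is the flipping curve. Hence, possibly after exchanging the indices, Proposition~\ref{prop:main} applies. By Proposition~\ref{prop:B5} we are in one of its two exceptions.

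In the exception (2) we exchange the indices and apply Proposition~\ref{prop:main} again. This time (1) is impossible because $C$ is singular, and (2) is impossible because $o$ does not lie on both cubics. This is a contradiction.

So we are in the exception (1), and the pair is special by Lemma~\ref{lem:geometry}(a).
\end{proof}

\section{The special members}\label{Sec5}

\begin{Proposition}\label{prop:lambda}
The $3$-folds $X_\lambda$ are K-polystable and pairwise non-isomorphic, and $\Aut(X_\lambda)=\Gm\rtimes\ZZ/2$.
\end{Proposition}

\begin{proof}
The cubics in \eqref{eq:lambda} are disjoint and $C$ is smooth. A $4$-secant line would lie in $C$, so the pair is admissible. It is preserved by the $\Gm$-action $z_i\mapsto a^iz_i$, and by the involution $z_i\mapsto z_{4-i}$, which exchanges the cubics.

Consider an isomorphism between two triples \eqref{eq:lambda} that preserves each cubic. On each $\Gamma_i$ it fixes the vertex of $Q_i$ and the point on $C$. So it is diagonal on $H_1$ and on $H_2$. Comparing the two actions on $H_1\cap H_2$ shows that it belongs to the above $\Gm$. Proposition~\ref{prop:Xpair} now gives the assertions on isomorphisms.

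By \cite[Corollary~4.14]{Zhu21}, a $\QQ$-Fano variety is K-polystable if $\beta(v)>0$ for all divisorial valuations invariant under a given reductive group. Each $Y_i$ has one flopping curve. By Proposition~\ref{prop:pairX} the images of these two curves in $X_\lambda$ are disjoint, and the involution exchanges them. So neither contains the centre of an invariant valuation. Theorem~\ref{thm:centres} concludes the proof.
\end{proof}

\begin{Proposition}\label{prop:degeneration}
If the pair of $X$ is special, then $X$ has a test configuration with central fibre $X_\lambda$, for some $\lambda$.
\end{Proposition}

\begin{proof}
Choose coordinates in which $Q=\{z_0z_4+z_1z_3=z_2^2\}$, the vertex of $Q_2$ is $[1:0:0:0:0]$, and $p=[0:1:0:0:0]$. Then $H_2=\{z_4=0\}$. By Lemma~\ref{lem:conic} the conic $C$ is smooth. So $H_1$ does not contain the vertex, and $z_1,\dots,z_4$ are coordinates on $H_1$.

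A linear form that is non-zero on a twisted cubic vanishes to order at most three at each point. The equation of $Q$ then shows that $z_0,z_1,z_2,z_3$ vanish on $\Gamma_2$ at the vertex to orders $0,1,2,3$. Similarly $z_1,z_2,z_3,z_4$ vanish on $\Gamma_1$ at $p$ to orders $0,1,2,3$.

Apply $z_i\mapsto a^{-i}z_i$ and let $a\to0$. The quadric is preserved, and the cubics converge to smooth twisted cubics
\[
[0:1:\alpha_1t:\alpha_2t^2:\alpha_3t^3],\qquad[1:\alpha_1't:\alpha_2't^2:\alpha_3't^3:0].
\]
After rescaling $z_0$, $z_4$ and the parameters, this is the pair \eqref{eq:lambda} for some $\lambda$.

We have obtained a $\Gm$-equivariant family of admissible pairs over $\mathbb A^1$. For each of them, $H^0(W,m(8H-3E_1-3E_2))$ is the space of sections of $-2mK$ on the corresponding Fano $3$-fold. Its dimension is constant by Riemann--Roch and vanishing. So the relative Proj of these spaces is the required test configuration.
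\end{proof}

\begin{proof}[Proof of the main theorem]
The bijection is given by Propositions~\ref{prop:pairX} and~\ref{prop:Xpair}. If the pair of $X$ is not special, then $X$ is K-stable by Theorem~\ref{thm:centres} and the valuative criterion.

If the pair is special, then $X$ degenerates to a K-polystable $X_\lambda$ by Propositions~\ref{prop:lambda} and~\ref{prop:degeneration}. So $X$ is K-semistable, by openness of K-semistability \cite{BLX22}. The Futaki character of $X_\lambda$ vanishes, so this non-trivial test configuration has Futaki invariant zero. Hence $X$ is not K-stable, and it is K-polystable exactly when $X\simeq X_\lambda$.
\end{proof}

\begin{Remark}
Members that are not K-polystable do exist. Keep $Q$, $\Gamma_2$ and $p=[0:1:0:0:0]$ as in \eqref{eq:lambda}, and take a general hyperplane $H_1$ through $p$. The curves of bidegree $(1,2)$ on $Q_1$ that contain the divisor $3p\subset C$ form a net. Its general member $\Gamma_1$ is a smooth twisted cubic disjoint from $\Gamma_2$. This pair is special, and it is not of the form \eqref{eq:lambda} because $Q_1$ is smooth.
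\end{Remark}

\begin{Corollary}\label{cor:moduli}
The members of $\FF$ form an open substack of the K-moduli stack. This substack has a good moduli space, which is an irreducible open subset of the K-moduli space. Its points are the non-special members and the $3$-folds $X_\lambda$, $\lambda\in\CC^*$.
\end{Corollary}

\begin{proof}
We refer to \cite{Xu25} for K-moduli. The singularity $\frac12(1,1,1)$ is rigid, so a small deformation of a member is again a member. By the main theorem all members are K-semistable, and their K-polystable degenerations are members. So they form an open substack that is saturated for the map to the K-moduli space. It is irreducible because the space of smooth twisted cubics on $Q$ is irreducible.
\end{proof}

\begin{thebibliography}{KLPZ26}

\bibitem[ACC+]{ACC} C.~Araujo et al., \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. 485, 2023.

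\bibitem[AZ22]{AZ22} H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).

\bibitem[AZ23]{AZ23} H.~Abban, Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. 172 (2023).

\bibitem[BJ20]{BJ20} H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu, C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[BX19]{BX19} H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CO24]{CO24} L.~Campo, T.~Okada, \emph{K-stability of Fano threefold hypersurfaces of index 1}, arXiv:2409.09492.

\bibitem[CPS05]{CPS05} I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Math. 69 (2005).

\bibitem[CS09]{CS09} I.~Cheltsov, C.~Shramov, \emph{Extremal metrics on del Pezzo threefolds}, Proc. Steklov Inst. Math. 264 (2009).

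\bibitem[CS23]{CS23} I.~Cheltsov, C.~Shramov, \emph{K\"ahler--Einstein Fano threefolds of degree 22}, J. Algebraic Geom. 32 (2023).

\bibitem[DK25]{DK25} E.~Denisova, A.-S.~Kaloghiros, \emph{On K-stability of one-nodal prime Fano threefolds of genus 12}, arXiv:2506.17649.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\QQ$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Fuj23]{Fuj23} K.~Fujita, \emph{On K-stability for Fano threefolds of rank 3 and degree 28}, Int. Math. Res. Not. (2023).

\bibitem[Fuj90]{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.

\bibitem[KLPZ26]{KLPZ26} A.-S.~Kaloghiros, Y.~Liu, A.~Petracci, J.~Zhao, \emph{The boundary of K-moduli of prime Fano threefolds of genus twelve}, arXiv:2603.29827.

\bibitem[KM92]{KM92} S.~Katz, D.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).

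\bibitem[Kol89]{Kol89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[KOW23]{KOW23} I.-K.~Kim, T.~Okada, J.~Won, \emph{K-stability of birationally superrigid Fano 3-fold weighted hypersurfaces}, Forum Math. Sigma 11 (2023).

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[MMZ]{MMZ} J.~Malbon, A.~Massarenti, F.~Zucconi, \emph{The moduli space of genus $8$ Fano $3$-folds with two $\frac12(1,1,1)$-points: rationality and K-stability}, arXiv:2408.13080.

\bibitem[Oka26]{Oka26} T.~Okada, \emph{K-stability and birational rigidity of Fano 3-fold weighted complete intersections}, arXiv:2609.01389.

\bibitem[Tak]{Tak} H.~Takagi, \emph{On classification of $\QQ$-Fano 3-folds of Gorenstein index 2, I, II}, Nagoya Math. J. 167 (2002); arXiv:math/9905068.

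\bibitem[Tia97]{Tia97} G.~Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997).

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, New Math. Monogr. 50, Cambridge Univ. Press, 2025.

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).

\end{thebibliography}

\end{document}
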